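\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\calo}{\mathcal O}
\newcommand{\bbp}{\mathbb P}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Short proofs of the bounds on the canonical map of a foliated surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\sF)$ be a complex foliated surface of general type. We give short proofs of L\"u's boundedness theorems for its canonical map, and of the three Noether type inequalities deduced from them. In the birational case, one argument covers all surfaces of general type and removes the exception for $(1,0)$-surfaces. In the fibered case, all the volume estimates come from one lemma on the nef part of $K_\sF$. One of the original inequalities fails when $p_g(\sF)$ equals the genus of the base; we give a counterexample and prove the corrected statement.
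\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec-intro}

The aim of this paper is to simplify the proofs of the main theorems of \cite{lu-24} on the canonical map of a foliated surface of general type over $\mathbb C$.

For a surface of general type, Beauville \cite{bea-79} bounded the degree of the canonical map when its image is a surface, and the genus of the induced fibration when its image is a curve. L\"u \cite{lu-24} extended this analysis to foliations, following the first Noether type inequalities of L\"u--Tan \cite{lt-24}. The main difference is that the canonical divisor of a foliation need not be nef, even on a relatively minimal model.

Let $\sF$ be a foliation of general type on a smooth projective surface $S$, with volume $\vol(\sF)$ and geometric genus $p_g(\sF)$. If $p_g(\sF)\ge2$, we denote its canonical map by
$$\varphi:\,S\dashrightarrow\Sigma\subseteq\bbp^{p_g(\sF)-1},$$
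where $\Sigma$ is the image. The definitions are recalled in Section \ref{sec-pre}. We begin with the case $\dim\Sigma=2$.

\begin{theorem}\label{thm-finite}
If $\varphi$ is generically finite, then
\begin{equation}\label{eqn-degree}
\deg(\varphi)\le\frac{\vol(\sF)}{p_g(\sF)-2},
\end{equation}
and equality forces $\Sigma$ to have the minimal degree $p_g(\sF)-2$. In particular $\deg(\varphi)\le\vol(\sF)$, with equality only if $p_g(\sF)=3$ and $\Sigma=\bbp^2$.
\end{theorem}

A minimal surface of general type with $K^2=a$ and $p_g=b$ is called an $(a,b)$-surface.

\begin{theorem}\label{thm-birational}
Suppose that $\varphi$ is birational onto $\Sigma$.
\begin{enumerate}[$(i)$]
\item We have $\vol(\sF)\ge p_g(\sF)-2$. In case of equality, $\Sigma$ has minimal degree and $S$ is rational.
\item If $S$ is not ruled, then $\vol(\sF)\ge 2p_g(\sF)-4$. In case of equality, $S$ is birational to a K3 surface.
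\item If $S$ is of general type, then
\begin{equation}\label{eqn-sqrt}
\vol(\sF)\ge 2p_g(\sF)-4+\frac{\sqrt{8p_g(\sF)-23}-3}{2}.
\end{equation}
In case of equality, $S$ is birational to a $(1,2)$-surface.
\end{enumerate}
\end{theorem}

Now let $\dim\Sigma=1$. Resolving $\varphi$ by blowing-ups $\sigma:\wt S\to S$ and taking the Stein factorization, we get a fibration $f:\wt S\to B$ with general fiber $F$. Let $\wt\sF=\sigma^*\sF$, let $\sG$ be the foliation by the fibers of $f$, and put $d=K_{\wt\sF}\cdot F$.

\begin{theorem}\label{thm-same}
If $\wt\sF=\sG$, then $d=2g(F)-2\ge2$ and
$$\vol(\sF)\ge\frac{d(d+2)}{d+1}\big(p_g(\sF)-1\big)=\frac{4g(F)\big(g(F)-1\big)}{2g(F)-1}\big(p_g(\sF)-1\big).$$
\end{theorem}

\begin{theorem}\label{thm-different}
Suppose that $\wt\sF\ne\sG$.
\begin{enumerate}[$(i)$]
\item We have $d\ge1$ and $K_{\wt\sF}=f^*K_B+\Delta$ with $\Delta$ effective, so that $p_g(\sF)\ge g(B)$. Furthermore,
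\begin{equation}\label{eqn-pencil}
\vol(\sF)\ge\frac{d\,\big(p_g(\sF)-1\big)^2}{p_g(\sF)}.
\end{equation}
\item If $g(B)\ge1$, then
\begin{align}
\vol(\sF)&\ge\frac{d(d+2)}{d+1}\big(p_g(\sF)-1+g(B)\big)&&\text{when }p_g(\sF)>g(B),\label{eqn-nonspecial}\\
\vol(\sF)&\ge\frac{2d(d+2)}{d+1}\big(p_g(\sF)-1\big)&&\text{when }p_g(\sF)=g(B).\label{eqn-special}
\end{align}
\item If $d<2g(F)-2$, then either $g(B)=0$, or $p_g(\sF)=g(B)\ge2$ and \eqref{eqn-special} holds.
\end{enumerate}
\end{theorem}

These results lead to the Noether type inequalities, in which $p_g(\sF)$ is arbitrary.

\begin{theorem}\label{thm-noether}
Let $(S,\sF)$ be a foliated surface of general type.
\begin{enumerate}[$(i)$]
\item We have $\vol(\sF)\ge p_g(\sF)-2$. In case of equality, $\varphi$ is birational onto a surface of minimal degree, and $S$ is rational.
\item If $S$ is not ruled, then $\vol(\sF)\ge\min\big\{\tfrac32\big(p_g(\sF)-1\big),\ 2\big(p_g(\sF)-2\big)\big\}$.
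\item If $S$ is of general type, then $\vol(\sF)\ge2\big(p_g(\sF)-2\big)$. In case of equality, $\varphi$ has degree two onto a surface of minimal degree.
\end{enumerate}
\end{theorem}

\begin{remark}
The five theorems above are Theorems 1.2--1.5 and 1.7 of \cite{lu-24}, with two changes.

(i) In \cite{lu-24}, the inequality \eqref{eqn-sqrt} is proved only when $S$ is not birational to a $(1,0)$-surface. The bound given there for all $S$ of general type is $2p_g(\sF)-4+\frac12\big(\sqrt{8p_g(\sF)-31}-7\big)$. By \eqref{eqn-sqrt}, that bound holds and is never attained.

(ii) In \cite[Theorem 1.5(ii)]{lu-24}, the inequality \eqref{eqn-nonspecial} is asserted also when $p_g(\sF)=g(B)$. In that case it is false, as Example \ref{exam} shows, and we prove \eqref{eqn-special} in its place. The Noether type inequalities are not affected.
\end{remark}

\begin{remark}
We compare the proofs with the earlier ones.

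(i) The difficulty in Theorem \ref{thm-birational} is to bound the degree of a surface $Y$ of general type. Like L\"u, we study $D=K_Y|_C$ on a hyperplane section $C$, using the Hodge index theorem when $h^0(D)\le2$ and Castelnuovo's bound for $2D$. The proof in \cite{lu-24} relies on Xiao's theorem \cite{xiao-85} on the bicanonical map and on the generic finiteness of the tricanonical map. It then treats $D$, $2D$ and $3D$ in turn, with further subcases for the last two. Here we need only one pencil in $|2K_Y|$. If $|2D|$ is not birational, then $|D|$ identifies the points that $C$ has on a curve of this pencil (Lemma \ref{lem-collapse}), and the Hodge index theorem applies again. We know of no other proof of the bound.

(ii) In the fibered case, \cite{lu-24} uses a recursion along the chains in the negative part of $K_\sF$. It also uses the tangency formula on the singular surface obtained by contracting them \cite{mcq-08,cf-18}. Xu \cite[\S\S\,3--4]{xu-25} proved estimates of the form \eqref{eqn-pencil} for arbitrary big divisors, by means of correction divisors and an invariant of the negative part. Guo--Hu--L\"u \cite[\S\,4.2]{ghl-26} treated the non-invariant components of a canonical divisor by inverting the intersection matrix of a chain. The two cases of Lemma \ref{lem-key} that we use are essentially contained in these works. Our contribution is the common statement and its proof, which computes one intersection number in two ways.
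\end{remark}

The paper is arranged as follows. Section \ref{sec-pre} lists the facts on foliations that we use. Theorems \ref{thm-finite} and \ref{thm-birational} are proved in Section \ref{sec-finite}. Section \ref{sec-fibration} contains the proofs of Theorems \ref{thm-same} and \ref{thm-different}, and the counterexample. Theorem \ref{thm-noether} is deduced in Section \ref{sec-noether}.

\section{Preliminary}\label{sec-pre}

Our references are \cite{bru-04} for foliations, \cite{acgh} for curves and \cite{bhpv} for surfaces. Numerical equivalence is written $\equiv$.

\subsection{Basic definitions}
A foliation $\sF$ on $S$ is given by a line bundle $K_\sF$ and a section $v$ of $T_S\otimes K_\sF$ with isolated zeros. Equivalently, it is given by a section $\omega$ of $\Omega^1_S(K_\sF-K_S)$ with isolated zeros. A curve is \emph{invariant} if $v$ is tangent to it.

The foliation is \emph{reduced} if, at every zero of $v$, the eigenvalues of the linear part can be ordered so that $\lambda_2\ne0$ and $\lambda_1/\lambda_2\notin\mathbb Q_{>0}$. A reduced foliation is \emph{relatively minimal} if no $(-1)$-curve can be contracted so as to leave it reduced. Every foliated surface is birational to a relatively minimal one \cite[Theorem 1.1 and Proposition 5.1]{bru-04}. We need three more facts.

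\begin{enumerate}[(F1)]
\item Let $\sF$ be reduced. Then invariant curves have normal crossings. If $\sigma$ blows up a point, with exceptional curve $E$, then $\sigma^*\sF$ is reduced, $E$ is invariant, and $K_{\sigma^*\sF}=\sigma^*K_\sF+tE$ with $t\in\{0,1\}$ \cite[Chapters 1--2]{bru-04}.
\item If an irreducible curve $C$ is not invariant, then $(K_\sF+C)\cdot C\ge0$ \cite[Proposition 2.2]{bru-04}.
\item (McQuillan; see \cite[Theorem 8.1]{bru-04}.) Let $\sF$ be relatively minimal and $K_\sF$ pseudo-effective, with Zariski decomposition $K_\sF=P+N$. Then each connected component of $\Supp(N)$ is a chain $\Gamma_1+\dots+\Gamma_s$ of smooth invariant rational curves with $\Gamma_i^2\le-2$, such that $K_\sF\cdot\Gamma_1=-1$ and $K_\sF\cdot\Gamma_i=0$ for $i\ge2$.
\end{enumerate}

\subsection{The birational invariants and the canonical map}
On a reduced model one defines
$$p_g(\sF)=h^0(K_\sF),\qquad \vol(\sF)=\limsup_{n\to\infty}\frac{h^0(nK_\sF)}{n^2/2},\qquad\varphi=\varphi_{|K_\sF|}.$$
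By (F1) they do not depend on the reduced model. The foliation is \emph{of general type} if $\vol(\sF)>0$.

From now on $(S,\sF)$ is relatively minimal of general type. We write $K=K_\sF=P+N$ for the Zariski decomposition, so that $\vol(\sF)=P^2$. If $p_g(\sF)\ge2$, let $|K|=|M|+Z$ be the decomposition into moving and fixed parts. Since $N$ is contained in every member of $|K|$, we have $N\le Z$. Let $\sigma:\wt S\to S$ be the minimal sequence of blowing-ups resolving the base points of $|M|$, and let $\wt M$ be the resulting base-point-free divisor.

\section{The canonical map is generically finite}\label{sec-finite}

\subsection{The degree of surfaces in projective spaces}
Parts (i) and (ii) of the next proposition are classical \cite[Lemme 1.4 and Remarque 1.5]{bea-79}. Part (iii) strengthens \cite[Proposition 3.2]{lu-24}.

\begin{proposition}\label{prop-degree}
Let $\Sigma\subseteq\bbp^{p-1}$ be an irreducible non-degenerate surface of degree $\delta$.
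\begin{enumerate}[$(i)$]
\item We have $\delta\ge p-2$, with equality only if $\Sigma$ is rational.
\item If $\Sigma$ is not ruled, then $\delta\ge2p-4$, with equality only if $\Sigma$ is birational to a K3 surface.
\item If $\Sigma$ is of general type, then $\delta-\sqrt\delta\ge2p-6$, with equality only if $\Sigma$ is birational to a $(1,2)$-surface.
\end{enumerate}
\end{proposition}

Let $\rho:Y\to\Sigma$ be any desingularization, and let $\Lambda$ be the pull-back of the system of hyperplane sections. A general $C\in\Lambda$ is a smooth irreducible curve with $C^2=\delta$. Put
$$H=C|_C,\quad D=K_Y|_C,\quad n=\deg D,\quad r=h^0(H)-1,\quad k=h^0(D)-1.$$
The system $|H|$ is birational and $r\ge p-2$. Since $K_C=H+D$, the Riemann--Roch theorem gives
\begin{equation}\label{eqn-c}
c:=\delta-2r=n-2k,\qquad g(C)=r+k+c+1.
\end{equation}

If $Y$ is not ruled, let $\tau:Y\to Y_0$ be the contraction to the minimal model. Write $K_Y=K_0+\sum E_i$, where $K_0=\tau^*K_{Y_0}$ is nef and the $E_i$ are the total transforms of the exceptional curves. Then $n\ge K_0\cdot C\ge0$. If $n=K_0\cdot C$, then $C$ is a pull-back from $Y_0$. If in addition $C-K_0$ is nef and big, then the vanishing theorem and Riemann--Roch on $Y_0$ give
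\begin{equation}\label{eqn-chi}
p\le h^0(Y,C)=\chi(\calo_Y)+\tfrac12(\delta-n).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-degree}\,(i) and (ii)]
We have $\delta\ge r\ge p-2$, and surfaces of minimal degree are rational \cite[\S\,4.3]{gh-78}.

Let $Y$ be non-ruled. If $k=-1$, then $c=n+2>0$. Otherwise $H$ is special, and $c\ge0$ by Clifford's theorem. Hence $\delta\ge2r\ge2p-4$. If equality holds, then $c=0$. As $|H|$ is birational, the equality case of Clifford's theorem gives $H=K_C$, so $n=0$. Then $K_0\equiv0$ by the Hodge index theorem, and \eqref{eqn-chi} gives $\chi(\calo_Y)\ge2$. Thus $Y_0$ is a K3 surface.
\end{proof}

For the rest of this subsection $Y$ is of general type. Then $h^0(2K_Y)=K_0^2+\chi(\calo_Y)\ge2$. Fix a pencil in $|2K_Y|$. After blowing up $Y$, we may assume that it defines a morphism $\psi:Y\to\bbp^1$. The components $F$ of a general fiber of $\psi$ are fibers of its Stein factorization. So they satisfy $F^2=0$ and $g(F)\ge2$, and they all have the same degree $e=F\cdot C$.

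The proof of the next lemma is a variant of the usual incidence argument for the general position theorem \cite[\S\,III.1]{acgh}.

\begin{lemma}\label{lem-collapse}
Suppose that $k\ge1$, and that $|2D|$ is not birational for general $C$. Then $\deg\varphi_{|D|}\ge e$.
\end{lemma}

\begin{proof}
Fix a general point $x\in Y$, and let $U$ be the set of smooth members of $\Lambda$ through $x$. For general $C\in U$, the point $x$ is a general point of a general member of $\Lambda$. So some $y\in C\setminus\{x\}$ has the same image as $x$ under $\varphi_{|2D|}$. Both $\psi|_C$ and $\varphi_{|D|}$ factor through $\varphi_{|2D|}$. Hence $\psi(y)=\psi(x)$ and
\begin{equation}\label{eqn-closed}
h^0(C,D-x-y)\ge k.
\end{equation}

For each component $F$ of the fiber of $\psi$ through $x$, let
$$I_F=\big\{(C,y)\in U\times(F\setminus\{x\})~\big|~y\in C\big\}.$$
The map $\rho$ separates $x$ from every other point of $Y$, so $I_F$ is open in a $\bbp^{p-3}$-bundle over $F\setminus\{x\}$. It is therefore irreducible of dimension $p-2=\dim U$. By semicontinuity, \eqref{eqn-closed} defines a closed subset of $I_F$. For at least one $F$ this subset dominates $U$, and so it is the whole of $I_F$.

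Take this $F$ and a general $C\in U$. Then $\psi(x)$ is a general value of $\psi|_C$. Hence $F\cap C$ consists of $e$ distinct points, none of which is a base point of $|D|$. Since $h^0(D-x)=k$, the inequality \eqref{eqn-closed} says that $\varphi_{|D|}$ sends all of them to $\varphi_{|D|}(x)$.
\end{proof}

We recall two facts from \cite[\S\,III.2]{acgh}. The first is Castelnuovo's bound. If $C$ has a birational linear system of degree $\nu$ and dimension at least $j+1$, where $j\ge1$, then
\begin{equation}\label{eqn-castelnuovo}
g(C)\le\sum_{i\ge1}(\nu-1-ij)_+,\qquad\text{where }x_+=\max\{x,0\}.
\end{equation}
The second is the first step in its proof. If $|D|$ is birational of dimension $k\ge2$ and its moving part has degree at least $2k-1$, then $h^0(2D)\ge3k$.

\begin{lemma}\label{lem-clifford}
If $k\ge2$, then $c+2>\sqrt\delta$.
\end{lemma}

\begin{proof}
\emph{Case 1: $|2D|$ is not birational.} The image of $\varphi_{|D|}$ has degree at least $k$, so Lemma \ref{lem-collapse} gives $n\ge ke$. Also $e\ge4$, because $\rho$ maps $F$ birationally onto a curve of degree $e$ and $g(F)\ge2$.

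We have $K_0\cdot F\ge1$ and $K_Y\cdot F\ge2$. If $K_0\cdot F\ge2$, put $K'=K_0$. Otherwise $E_i\cdot F\ge1$ for some $i$, and we put $K'=K_0+E_i$. In both cases
$$K'^2\ge0,\qquad K'\cdot F\ge2,\qquad 0\le K'\cdot C\le n.$$
The Hodge index theorem gives
$$4en\,\delta\le(eK'+nF)^2\,C^2\le\big((eK'+nF)\cdot C\big)^2\le(2en)^2.$$
Thus $\delta\le en\le n^2/k$. Since $n\ge4k>2k+2\sqrt k$, we have $n(1-1/\sqrt k)>2k-2$. Therefore
$$c+2=n-2k+2>n/\sqrt k\ge\sqrt\delta.$$

\emph{Case 2: $|2D|$ is birational.} By Clifford's theorem $c\ge0$. If $r\le c+1$, then $\delta=2r+c\le3c+2<(c+2)^2$. So let $r\ge c+2$. Then \eqref{eqn-castelnuovo} for $H$, with $j=r-1$, reads $g(C)\le(r+c)+(c+1)$. By \eqref{eqn-c} this means $k\le c$. Put $\ell=c-k$, so that $0\le\ell\le c-2$.

We check that $h^0(2D)\ge2k+2$. If $|D|$ is birational, then its moving part has degree at least $2k$ by Clifford's theorem, so $h^0(2D)\ge3k\ge2k+2$. If not, the products of two sections of $D$ span a proper subspace of $H^0(2D)$. This subspace has dimension at least $2k+1$, as one sees from the vanishing orders at a point.

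Now apply \eqref{eqn-castelnuovo} to $2D$, with $\nu=2c+4k$ and $j=2k\ge4$:
\begin{align*}
r+k+c+1&\le(2c+2k-1)+(2c-1)+\sum_{i\ge0}(2\ell-1-4i)_+\\
&=4c+2k-2+\tfrac12\ell(\ell+1).
\end{align*}
Hence $r\le4c-3+\frac12\ell(\ell-1)$, and
\[\delta=2r+c\le9c-6+(c-2)(c-3)=c^2+4c<(c+2)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-degree}\,(iii)]
Since $r\ge p-2$, we have $\delta-2p+6\ge c+2$. If $k\ge2$, Lemma \ref{lem-clifford} gives the strict inequality. If $k\le1$, the Hodge index theorem gives
$$c+2=n-2k+2\ge n\ge K_0\cdot C\ge\sqrt{K_0^2\,\delta}\ge\sqrt\delta.$$
Suppose that $\delta-\sqrt\delta=2p-6$. Then equality holds throughout, so $K_0^2=1$, $n=K_0\cdot C=\sqrt\delta$ and $C\equiv nK_0$. Here $n>1$, as $\Sigma$ is not a plane. So \eqref{eqn-chi} applies and gives $\chi(\calo_Y)\ge3$, whence $p_g(Y)\ge2$. Noether's inequality $K_0^2\ge2p_g(Y)-4$ now forces $p_g(Y)=2$.
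\end{proof}

\subsection{The degree of the canonical map and the birational case}

\begin{proof}[Proof of Theorems \ref{thm-finite} and \ref{thm-birational}]
The divisor $\wt M$ is nef and $\sigma^*K-\wt M$ is effective. Hence
$$\vol(\sF)\ge\wt M^2=\deg(\varphi)\cdot\deg\Sigma.$$
Both theorems, with their equality statements, now follow from Proposition \ref{prop-degree} with $p=p_g(\sF)$. For \eqref{eqn-sqrt}, note that $\delta-\sqrt\delta\ge2p-6$ is equivalent to $\sqrt\delta\ge\frac12\big(1+\sqrt{8p-23}\big)$, and so to $\delta\ge2p-4+\frac12\big(\sqrt{8p-23}-3\big)$.
\end{proof}

\section{The canonical map induces a fibration}\label{sec-fibration}

In this section $\dim\Sigma=1$. The numbers $d$, $g(F)$, $g(B)$ and the condition $\wt\sF=\sG$ are the same on all smooth models on which $f$ is a morphism. So we may use the model $\wt S$ of Section \ref{sec-pre}. We have $d\ge1$, because $K_{\wt\sF}$ is big and $F$ moves.

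Write $\wt M=f^*L$, $a=\deg L$ and $A=\sigma(F)$. Then $h^0(B,L)=p_g(\sF)$, and
\begin{equation}\label{eqn-P}
a\ge p_g(\sF)-1,\qquad P\equiv aA+(Z-N),\qquad Z-N\ge0.
\end{equation}
The curve $A$ is nef and is not a component of $Z$. Let $E_i$ be the total transforms of the exceptional curves of $\sigma$. Then $F=\sigma^*A-\sum\mu_iE_i$ with $\mu_i\ge0$, and by (F1), $K_{\wt\sF}=\sigma^*K+\sum t_iE_i$ with $t_i\in\{0,1\}$. Thus $A^2=\sum\mu_i^2$ and $d=K\cdot A+\sum t_i\mu_i$, which gives
\begin{equation}\label{eqn-d}
aA^2\le K\cdot A\le d\le(K+A)\cdot A.
\end{equation}
If $\sigma\ne\mathrm{id}$, then its last exceptional curve is rational, invariant and horizontal. Consequently,
\begin{equation}\label{eqn-free}
\sigma=\mathrm{id}\qquad\text{if}\quad\wt\sF=\sG,\quad\text{or}\quad g(B)\ge1,\quad\text{or}\quad A^2=0.
\end{equation}

\subsection{Two lower bounds on the volume}

\begin{lemma}\label{lem-key}
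Let $C\not\subseteq\Supp(N)$ be an irreducible curve on $S$. Suppose that $P\equiv mC+Q+V$, where $m>0$, $Q$ is nef, and $V$ is an effective $\mathbb Q$-divisor not containing $C$. Then
$$(m+1)\,P\cdot C\ge m\,(K+C)\cdot C+Q\cdot C.$$
\end{lemma}

\begin{proof}
Put $W=mN-V$. We claim that $C$ meets no curve with positive coefficient in $W$. Otherwise, let $T$ be a connected component of the union of these curves that meets $C$, regarded as a reduced divisor. It is a subchain of one of the chains in (F3).

Each component $\Gamma$ of $T$ has $\Gamma\cdot T\le0$, with strict inequality at the ends of $T$. Every other curve meeting $T$ has coefficient $\le0$ in $W$. Hence $W\cdot T<0$. On the other hand, $P\cdot T=0$ gives $N\cdot T=K\cdot T\ge-1$ and $-V\cdot T\ge mC\cdot T\ge m$. Hence $W\cdot T\ge0$, and this contradiction proves the claim.

As $C$ is not a component of $W$, the claim gives $V\cdot C\ge mN\cdot C$. Therefore
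\[P\cdot C\ge m(C+N)\cdot C+Q\cdot C=m(K+C)\cdot C-mP\cdot C+Q\cdot C.\qedhere\]
\end{proof}

\begin{proposition}\label{prop-volume}
\begin{enumerate}[$(i)$]
\item The inequality \eqref{eqn-pencil} holds, whether or not $\wt\sF=\sG$.
\item If $\sigma=\mathrm{id}$ and no horizontal component of $Z$ is invariant, then
$$\vol(\sF)\ge\frac{d(d+2)}{d+1}\,a.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem-key} with $C=A$, $m=a$ and $Q=0$. With \eqref{eqn-d}, it gives $(a+1)P\cdot A\ge ad$. By \eqref{eqn-P},
$$P^2\ge aP\cdot A\ge\frac{a^2d}{a+1}\ge\frac{d\,\big(p_g(\sF)-1\big)^2}{p_g(\sF)}.$$

(ii) Let $\sum m_jC_j$ be the horizontal part of $Z$. Then $\sum m_jC_j\cdot F=d$, so $m_j\le d$. The divisor $N\le Z$ is invariant, hence vertical, and so $P\cdot F=d$. Apply Lemma \ref{lem-key} with $C=C_j$, $m=m_j$ and $Q=aF$. With (F2), it gives $(d+1)P\cdot C_j\ge aF\cdot C_j$. By \eqref{eqn-P},
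\[P^2\ge aP\cdot F+\sum m_jP\cdot C_j\ge ad+\frac{ad}{d+1}=\frac{d(d+2)}{d+1}\,a.\qedhere\]
\end{proof}

\subsection{The foliation is that of the canonical fibration}

\begin{proof}[Proof of Theorem \ref{thm-same}]
Here $\sigma=\mathrm{id}$ by \eqref{eqn-free}, and $K|_F=K_F$. So $d=2g(F)-2$, which is positive and even. All invariant curves are vertical, so Proposition \ref{prop-volume}\,(ii) applies, with $a\ge p_g(\sF)-1$.
\end{proof}

\subsection{The foliation is not that of the canonical fibration}
Let $\wt\sF\ne\sG$. Take a local vector field $v$ defining $\wt\sF$ and a local coordinate $t$ on $B$. The functions $v(t\circ f)$ patch to a non-zero section of $K_{\wt\sF}-f^*K_B$, on any smooth model on which $f$ is a morphism. Its divisor $\Delta$ is effective, and
\begin{equation}\label{eqn-Delta}
K_{\wt\sF}=f^*K_B+\Delta.
\end{equation}
The next two lemmas condense the study of $\Delta$ in \cite[\S\,4.2]{lu-24}.

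\begin{lemma}\label{lem-Delta}
No horizontal component of $\Delta$ is invariant. If $d<2g(F)-2$, then there is no point $b\in B$ with $f^*b\le\Delta$.
\end{lemma}

\begin{proof}
At a general point of a horizontal component of $\Delta$, the field $v$ is non-zero and tangent to the fiber. Hence it is transverse to the component.

Suppose that $f^*b\le\Delta$, and let $\Theta$ be the reduced support of $f^*b$. At a general point of any component of $\Theta$ we may write $t\circ f=x^m$. Then $x^m$ divides $v(x^m)$, so $x$ divides $v(x)$. Thus $\Theta$ is invariant, and it has normal crossings by (F1). The twisted form $\omega$ defining $\wt\sF$ therefore satisfies
$$\frac{\omega}{x}=\alpha\frac{dx}{x}+\beta\,dy\qquad\text{or}\qquad\frac{\omega}{xy}=\alpha\frac{dx}{x}+\beta\frac{dy}{y},$$
with $\alpha,\beta$ holomorphic, according as $\Theta$ is locally $\{x=0\}$ or $\{xy=0\}$. The residue $\alpha|_{x=0}$ is non-zero, since $\omega$ has isolated zeros. So $K_{\wt\sF}-K_{\wt S}-\Theta$ has a non-zero section on the normalization of each component of $\Theta$. Summing the degrees with multiplicities, we get
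\[0\le(K_{\wt\sF}-K_{\wt S}-\Theta)\cdot f^*b=d-\big(2g(F)-2\big).\qedhere\]
\end{proof}

\begin{lemma}\label{lem-fixed}
Suppose that $\sigma=\mathrm{id}$, and that either $g(B)\ge1$, or $d=1$ and $g(F)\ge1$.
\begin{enumerate}[$(i)$]
\item No horizontal component of $Z$ is invariant.
\item If $d<2g(F)-2$, then $p_g(\sF)=g(B)$.
\item If $p_g(\sF)>g(B)$, then $a=p_g(\sF)-1+g(B)$. If $p_g(\sF)=g(B)$, then $a=2p_g(\sF)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\Delta-Z$ is vertical. If $g(B)\ge1$, this follows from the inclusion
\begin{equation}\label{eqn-inclusion}
f^*|K_B|+\Delta\subseteq|K|=f^*|L|+Z.
\end{equation}
If $d=1$ and $g(F)\ge1$, then $\Delta|_F$ and $Z|_F$ are linearly equivalent points on a non-rational curve, so they coincide. Now (i) follows from Lemma \ref{lem-Delta}.

We have $\Delta-Z\sim f^*(L-K_B)$, and a rational function with vertical divisor comes from $B$. Hence $\Delta=Z+f^*R$ for some divisor $R\sim L-K_B$. If $d<2g(F)-2$, then $R\le0$ by Lemma \ref{lem-Delta}, so $p_g(\sF)=h^0(L)\le g(B)$. The opposite inequality comes from \eqref{eqn-Delta}. This proves (ii).

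If $h^0(L)>g(B)$, then $L$ is non-special, and Riemann--Roch gives $a$. If $h^0(L)=g(B)$, then $g(B)\ge2$ and \eqref{eqn-inclusion} is an equality. As $|K_B|$ is base-point-free, $L\sim K_B$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-different}]
Part (i) follows from \eqref{eqn-Delta} and Proposition \ref{prop-volume}\,(i). If $g(B)\ge1$, then $\sigma=\mathrm{id}$ by \eqref{eqn-free}. Parts (ii) and (iii) then follow from Lemma \ref{lem-fixed} and Proposition \ref{prop-volume}\,(ii).
\end{proof}

\subsection{An example with $p_g(\sF)=g(B)$}

\begin{example}\label{exam}
We construct a reduced foliation whose canonical map induces a fibration $f:S\to B$, with
$$\sF\ne\sG,\qquad d=1,\qquad p_g(\sF)=g(B)=2,\qquad\vol(\sF)=4.$$
For these values the right side of \eqref{eqn-nonspecial} is $9/2$, so that inequality fails.

Let $B$ be a curve of genus two, and let $\eta$ be a non-trivial line bundle with $\eta^{\otimes2}\cong\calo_B$. Then $h^1(\eta^{-1})=h^0(K_B\otimes\eta)=1$. Take a non-split extension
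$$0\longrightarrow\calo_B\longrightarrow\mathcal E\longrightarrow\eta\longrightarrow0.$$
Let $f:S=\bbp(\mathcal E)\to B$ be the ruled surface with $f_*\calo_S(1)=\mathcal E$. The inclusion $\calo_B\subset\mathcal E$ gives $s\in H^0(\calo_S(1))$. Its zero locus is a section $C$ of $f$ with $T_{S/B}|_C\cong\calo_C(C)\cong\eta$.

Put $K=f^*K_B+C$. This divisor is nef, with $K^2=4$ and $K\cdot F=1$. The coboundary $H^0(K_B\otimes\eta)\to H^1(K_B)$ is the Serre pairing with the extension class, so it is injective. Hence $h^0(K)=2$ and $|K|=f^*|K_B|+C$. It remains to find a reduced foliation with $K_\sF=K$.

There are no non-zero maps between $\calo_B$ and $\eta$, and the extension does not split. So every endomorphism of $\mathcal E$ is a scalar. Now $f_*T_{S/B}$ is the bundle $\mathcal End_0(\mathcal E)$ of traceless endomorphisms, and $R^1f_*T_{S/B}=0$. Serre duality gives
$$H^1(S,T_{S/B}\otimes f^*K_B)=H^0\big(B,\mathcal End_0(\mathcal E)\big)^*=0.$$
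This has two consequences. First, $1\in H^0(\calo_S)$ lifts to a section $v_0$ of $T_S\otimes f^*K_B$. Second, every section of $(T_{S/B}\otimes K)|_C\cong K_B$ extends to $S$. Choose $w\in H^0(T_{S/B}\otimes K)$ such that $w|_C$ has two simple zeros, and for $\epsilon\ne0$ put
$$v=sv_0+\epsilon w\in H^0(T_S\otimes K).$$

The image of $v$ in $f^*T_B\otimes K$ is $s$, so $v$ vanishes only at the two zeros of $w|_C$. Thus $v$ defines a foliation $\sF\ne\sG$ with $K_\sF=K$. Near a zero, choose coordinates $(t,x)$ with $t$ from $B$ and $C=\{x=0\}$. Then
$$v=x\,\partial_t+(x\alpha+\epsilon\beta)\,\partial_x,$$
where $\alpha,\beta$ are holomorphic and $\beta_t\ne0$ at the zero. The linear part has determinant $-\epsilon\beta_t\neq0$ and trace $\alpha+\epsilon\beta_x$. So the ratio $\lambda$ of its eigenvalues satisfies
$$\lambda+\lambda^{-1}+2=-\frac{(\alpha+\epsilon\beta_x)^2}{\epsilon\beta_t}.$$
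As a function of $\epsilon$, the right side is either identically zero or non-constant. Hence, outside a countable set of $\epsilon$, we have $\lambda\notin\mathbb Q_{>0}$ at both zeros, and $\sF$ is reduced.
\end{example}

\section{The Noether type inequalities}\label{sec-noether}

\begin{proof}[Proof of Theorem \ref{thm-noether}]
If $p_g(\sF)\le2$, then all three inequalities are strict, since $\vol(\sF)>0$. So let $p_g(\sF)\ge3$.

Suppose that $\varphi$ is generically finite. Then (i) follows from Theorems \ref{thm-finite} and \ref{thm-birational}\,(i). If $S$ is not ruled, then $\vol(\sF)\ge2p_g(\sF)-4$. This is \eqref{eqn-degree} when $\deg(\varphi)\ge2$, and Theorem \ref{thm-birational}\,(ii) when $\deg(\varphi)=1$. If equality holds and $S$ is of general type, then $\deg(\varphi)\neq1$, since $S$ is not birational to a K3 surface. So $\deg(\varphi)=2$ and $\Sigma$ has minimal degree, by Theorem \ref{thm-finite}.

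Suppose that $\varphi$ induces a fibration. Proposition \ref{prop-volume}\,(i) gives
$$\vol(\sF)>d\,\big(p_g(\sF)-2\big).$$
So the inequality in (i) is strict, and so are those in (ii) and (iii) if $d\ge2$.

It remains to treat $d=1$ with $S$ not ruled. Then $g(F)\ge1$, and $\wt\sF\ne\sG$ because $d$ is odd. Since $a\ge2$, we get $A^2=0$ from \eqref{eqn-d}, so $\sigma=\mathrm{id}$. Lemma \ref{lem-fixed}\,(i) and Proposition \ref{prop-volume}\,(ii) give
$$\vol(\sF)\ge\tfrac32\,a\ge\tfrac32\big(p_g(\sF)-1\big),$$
which completes (ii). If $S$ is of general type, then $g(F)\ge2$, so $d<2g(F)-2$. By Lemma \ref{lem-fixed}\,(ii) and (iii), $a=2p_g(\sF)-2$. Hence $\vol(\sF)\ge3\big(p_g(\sF)-1\big)>2\big(p_g(\sF)-2\big)$, which completes (iii).
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{acgh}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves. Vol. I}.
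\newblock Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Bea79]{bea-79}
A.~Beauville.
\newblock {\em L'application canonique pour les surfaces de type g\'en\'eral}.
\newblock Invent. Math., 55:121--140, 1979.

\bibitem[BHPV04]{bhpv}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Second edition, Springer, 2004.

\bibitem[Bru04]{bru-04}
M.~Brunella.
\newblock {\em Birational geometry of foliations}.
\newblock IMPA, Rio de Janeiro, 2004.

\bibitem[CF18]{cf-18}
P.~Cascini and E.~Floris.
\newblock {\em On invariance of plurigenera for foliations on surfaces}.
\newblock J. Reine Angew. Math., 744:201--236, 2018.

\bibitem[GH78]{gh-78}
P.~Griffiths and J.~Harris.
\newblock {\em Principles of algebraic geometry}.
\newblock Wiley, 1978.

\bibitem[GHL26]{ghl-26}
Z.~Guo, B.~Hu, and X.~L\"u.
\newblock {\em The volume of foliated surfaces with geometric genus one}.
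\newblock arXiv:2610.19788, 2026.

\bibitem[LT24]{lt-24}
X.~L\"u and S.-L. Tan.
\newblock {\em The Poincar\'e problem for a foliated surface}.
\newblock arXiv:2404.16293, 2024.

\bibitem[L\"u24]{lu-24}
X.~L\"u.
\newblock {\em The canonical map of a foliated surface of general type}.
\newblock arXiv:2410.08465, 2024.

\bibitem[McQ08]{mcq-08}
M.~McQuillan.
\newblock {\em Canonical models of foliations}.
\newblock Pure Appl. Math. Q., 4(3):877--1012, 2008.

\bibitem[Xia85]{xiao-85}
G.~Xiao.
\newblock {\em Finitude de l'application bicanonique des surfaces de type g\'en\'eral}.
\newblock Bull. Soc. Math. France, 113:23--51, 1985.

\bibitem[Xu25]{xu-25}
S.~Xu.
\newblock {\em Noether-type inequalities for big divisors via control of the negative part}.
\newblock arXiv:2510.08089, 2025.

\end{thebibliography}

\end{document}
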